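# A short proof of the two halves of disjunctive correctness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieśliński, Łełyk and Wcisło proved that "every true disjunction has a true disjunct" is equivalent to bounded induction for compositional truth, and so is not conservative over PA, while the converse principle is conservative. We give short, self-contained proofs of all three assertions, without quoting any theorem about truth theories. The main new device is a single sentence expressing that a formula is true under all assignments. It reduces nonconservativity, and even Łełyk's global reflection theorem, to the textbook soundness argument. We also settle two questions left open about the term-based quantifier axioms.

## 1. Results and earlier proofs

PA has the language $\{0,S,+,\times\}$. We write $\underline x$ for the numeral of $x$ and $t^\circ$ for the value of a closed term $t$.

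As in [CŁW], the theory $\mathrm{CT}^-$ extends PA by a predicate $T$, which holds only of arithmetical sentences and is not allowed in induction axioms. Its axioms for $T$ are *Tarski's clauses*,

- $T(s=t)\leftrightarrow s^\circ=t^\circ$,
- $T$ commutes with $\neg,\vee,\wedge$,
- $T(Qv\,\varphi)\leftrightarrow Qx\,T\varphi(\underline x)$ for $Q\in\{\exists,\forall\}$,

together with *regularity* (REG): $T\varphi(\bar s)\leftrightarrow T\varphi(\bar t)$ whenever $\bar s,\bar t$ are sequences of closed terms with the same values. The theory $\mathrm{CT}_0$ adds induction for $\Delta_0(T)$ formulas.

Long disjunctions are grouped to the left. We consider the following principles.

- **DC-out:** $T\bigvee_{i\le n}\varphi_i\to\exists i\le n\,T\varphi_i$. **DC-in** is the converse, and **DC** is their conjunction.
- **SInd:** if $T$ holds of the first entry of a finite sequence and passes from each entry to the next, then it holds of all entries.
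- **INT:** for every formula $\varphi(v)$, induction on $x$ holds for $T\varphi(\underline x)$.
- **Global reflection:** $T$ holds of every sentence provable in PA.

**Theorem A.** *Over $\mathrm{CT}^-$, the principles DC-out, DC, SInd and $\Delta_0(T)$-induction are equivalent.*

**Theorem B.** *$\mathrm{CT}^-+{}$DC-out proves global reflection. Hence it is not conservative over PA.*

**Theorem C.** *Every model of PA has an elementary extension that expands to a model of $\mathrm{CT}^-+\mathrm{INT}$ in which all disjunctions of nonstandard length are true. Hence $\mathrm{CT}^-+\mathrm{INT}+{}$DC-in is conservative over PA.*

### Earlier proofs

Enayat and Pakhomov [EP] proved that DC gives $\mathrm{CT}_0$. Theorem A is due to [CŁW], whose proof is the simplest earlier one I know. It runs

$$\text{DC-out}\Rightarrow\text{SInd}\Rightarrow\text{DC}\Rightarrow\text{order induction}\Rightarrow\text{propositional reflection}\Rightarrow\mathrm{CT}_0,$$

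and quotes the last step from Cieśliński [C10]. An alternative ending passes through INT and the piecewise coding argument of [EP, §4]. Recent work quotes these arguments [C26] or adapts them to set theory [E26].

Theorem B has required substantial further work. Kotlarski [K] claimed that $\mathrm{CT}_0$ proves global reflection, but Heck and Visser found a gap. The obstacle is that the natural induction hypothesis, "true under all assignments", is $\Pi_1(T)$. Wcisło and Łełyk [WŁ] obtained nonconservativity by building a second truth predicate from a coherent family of fully inductive partial ones. Łełyk [Ł] then proved global reflection itself. These results are quoted in [CŁW].

Theorem C is due to [CŁW] and strengthens the Kotlarski–Krajewski–Lachlan theorem [KKL]. Its proof uses the Enayat–Visser chain method [EV], with partial satisfaction classes, syntactic templates, an equivalence relation on formula–assignment pairs, and a final conversion to a truth predicate.

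### What is new

Theorems A–C are known. The contribution is their proofs, which for A and B rest on one idea: use induction for every relation that $T$ can express by a definable family of sentences.

1. **Theorem A** takes two short lemmas. It needs no order induction, formalised propositional proofs, INT or piecewise coding. Two ingredients are borrowed, and both are proved here. The recursion in Lemma 1 is the Yablo-style recursion of [CŁW]. Expanding bounded quantifiers into long disjunctions goes back to [K] and [C10].
2. **Theorem B** follows from the observation that $\varphi$ is true under all assignments exactly when the sentence $\forall z\,\forall\bar v\le z\,\varphi$ is true (Lemma 3). I have not found this argument in the literature. It replaces the appeal to [WŁ] and [Ł].
3. **Theorem C** keeps the chain method but applies it directly to sentences, grouped by their logical shape. The auxiliary apparatus listed above disappears.

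Section 6 proves a new result. It is not needed for Theorems A–C.

**Theorem D.** *Drop REG, and let the quantifier clauses range either over numerals or over all closed terms. In both cases Theorem A still holds, and the resulting version of $\mathrm{CT}_0$ has the same arithmetical theorems as $\mathrm{CT}_0$.*

For the term version, both the equivalence and nonconservativity were left open in [CŁW, §6]. Nonconservativity is still listed as open in [C26, §4.2].

We use only the arithmetisation of syntax, completeness, compactness, the elementary chain theorem and Gödel's second incompleteness theorem.

## 2. Expressible relations

By completeness, we may work in a model $(M,T)\models\mathrm{CT}^-$. Numbers, formulas and finite sequences are those of $M$, and may be nonstandard. *True* means "in $T$". Put $\top:=(0=0)$ and $\bot:=\neg\top$.

*Definable* means definable in $M$ with parameters and **without** $T$. Since $M\models\mathrm{PA}$, definable functions can be introduced by recursion, and every bounded initial segment of a definable sequence is coded. As usual, proper subformulas have smaller codes.

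**Definition.** A relation $R$ on $M$ is *expressible* if there is a definable map $\bar x\mapsto\varphi_{\bar x}$ into the sentences such that
$$R(\bar x)\iff T\varphi_{\bar x}.$$

Every definable relation is expressible: output $\top$ or $\bot$. So is $T$: output $x$ if $x$ is a sentence, and $\bot$ otherwise. Expressible relations are closed under substitution of definable functions. By the clauses for $\neg$ and $\vee$, they are also closed under Boolean operations.

Consider the following statement.

> **(Ind)** Every expressible set that contains $0$ and is closed under successor is all of $M$.

This just restates SInd. Given SInd, apply it to the initial segments of the expressing sequence. Given (Ind) and a finite sequence $s$, apply it to $\{i: i\ge\mathrm{lh}(s)\text{ or }Ts_i\}$.

## 3. Proof of Theorem A

**Lemma 1.** *DC-out implies* (Ind).

*Proof.* Let $(\varphi_n)$ be a definable sequence of sentences such that $T\varphi_0$, and $T\varphi_n\to T\varphi_{n+1}$ for all $n$. Define
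$$\delta_0:=\bot,\qquad \delta_{n+1}:=\delta_n\vee\neg(\delta_n\vee\varphi_n).$$
By the clauses for $\neg$ and $\vee$, the sentence $\delta_{n+1}\vee\varphi_n$ is true. Hence so is $\delta_{n+1}\vee\varphi_{n+1}$. Also $\delta_0\vee\varphi_0$ is true. Every number is zero or a successor, so $\delta_n\vee\varphi_n$ is true for all $n$.

Now $\delta_n$ is the disjunction of $\bot$ and the sentences $\neg(\delta_i\vee\varphi_i)$ for $i<n$, all of which are false. By DC-out, $\delta_n$ is false. So $\varphi_n$ is true. ∎

**Lemma 2.** (Ind) *implies DC, and implies that expressible relations are closed under bounded quantification.*

*Proof.* Given $\varphi_0,\dots,\varphi_n$, set $\varphi_i:=\bot$ for $i>n$ and $\sigma_m:=\bigvee_{i\le m}\varphi_i$. Thus $\sigma_0=\varphi_0$ and $\sigma_{m+1}=\sigma_m\vee\varphi_{m+1}$.

If every $\varphi_i$ is false, (Ind) applied to $\{m:\neg T\sigma_m\}$ shows that $\sigma_n$ is false. If some $\varphi_j$ is true, (Ind) applied to $\{m: m<j\text{ or }T\sigma_m\}$ shows that $\sigma_n$ is true. This is DC.

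Consequently, if $\varphi_{\bar x,i}$ expresses $R(\bar x,i)$, then $\bigvee_{i\le n}\varphi_{\bar x,i}$ expresses $\exists i\le n\,R(\bar x,i)$. Negation gives the bounded universal quantifier. ∎

*Proof of Theorem A.* The lemmas give DC-out $\Rightarrow$ (Ind) $\Rightarrow$ DC, and DC contains DC-out.

Assume (Ind). Atomic formulas, including those of the form $T(t(\bar x))$, define expressible relations. By Boolean closure and Lemma 2, so does every $\Delta_0(T)$ formula. Thus (Ind) gives $\Delta_0(T)$-induction.

Conversely, SInd for a sequence of length $l$ is induction on $i$ for
$$i<l\to\exists y\le u\,\bigl(y=\beta(u,w,i)\wedge Ty\bigr),$$
where $u,w$ code the sequence by Gödel's $\beta$-function. This formula is $\Delta_0(T)$. ∎

**Order induction.** Assume (Ind), and let $X$ be an expressible set that contains $n$ whenever it contains all $i<n$. Then $X=M$: apply (Ind) to $\{n:\forall i\le n\ i\in X\}$, which is expressible by Lemma 2. In particular, the sequential order induction principle of [CŁW], which trivially implies SInd, can be added to the list in Theorem A.

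## 4. Proof of Theorem B

Assume DC-out, and hence (Ind).

An *assignment* is a finite sequence $a$. It gives the variable $v_i$ the value $a_i$, or $0$ if $i\ge\mathrm{lh}(a)$. Write $a\Vdash\varphi$ if replacing the free variables of $\varphi$ by the numerals of their values yields a true sentence. By Tarski's clauses, $\Vdash$ commutes with the connectives, and
$$a\Vdash Qv\,\varphi\iff Qx\ \bigl(a[v:=x]\Vdash\varphi\bigr).\tag{1}$$
Call $\varphi$ *valid* if $a\Vdash\varphi$ for every assignment $a$.

**Lemma 3.** *The set of valid formulas is expressible.*

*Proof.* Given $\varphi$, let $k$ be least such that all its variables are among $v_0,\dots,v_{k-1}$. Put $z:=v_k$, and let $u\le w$ abbreviate $\exists v_{k+1}(v_{k+1}+u=w)$. Thus $\underline x\le\underline b$ is true exactly when $x\le b$. We show that $\varphi$ is valid if and only if the following sentence is true:
$$\varphi^\sharp:=\forall z\ \forall v_0\le z\,\cdots\,\forall v_{k-1}\le z\ \varphi .$$

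Fix $b$. For $j\le k$ put
$$\theta_j:=\forall v_j\le\underline b\,\cdots\,\forall v_{k-1}\le\underline b\ \varphi,$$
so that $\theta_k=\varphi$. Let $P_b(j)$ say:

> $a\Vdash\theta_j$ for every sequence $a$ of length $j$ with all entries $\le b$.

The codes of these sequences are bounded by a definable function of $b$ and $j$. So $P_b$ is expressible by Lemma 2.

Let $j<k$ and let $a$ have length $j$. By (1), $a\Vdash\theta_j$ holds exactly when $a^\frown x\Vdash\theta_{j+1}$ for all $x\le b$. Hence $P_b(j)\Leftrightarrow P_b(j+1)$. Applying (Ind) to
$$\{j:\ j>k\text{ or }(P_b(j)\Leftrightarrow P_b(0))\}$$
gives $P_b(0)\Leftrightarrow P_b(k)$. Therefore
$$T\varphi^\sharp\iff\forall b\,P_b(0)\iff\forall b\,P_b(k)\iff\varphi\text{ is valid}.$$
The last step holds because the entries of any finite sequence have an upper bound. ∎

*Proof of Theorem B.* This is now the ordinary soundness proof. Take a usual Hilbert calculus, with modus ponens and generalisation as its rules. Both rules preserve validity.

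If the term $t$ is free for $v$ in $\varphi$ and has value $t^a$ under $a$, then
$$a\Vdash\varphi(t/v)\iff a[v:=t^a]\Vdash\varphi.\tag{2}$$
This is an instance of REG, because the two sentences concerned come from one formula by substituting closed terms of equal value for $v$.

All axioms are valid:

- Instances of the finitely many propositional schemes are valid because $\Vdash$ commutes with the connectives.
- The quantifier axioms are $\forall v\varphi\to\varphi(t/v)$, $\ \exists v\varphi\leftrightarrow\neg\forall v\neg\varphi$, and $\forall v(\psi\to\varphi)\to(\psi\to\forall v\varphi)$ with $v$ not free in $\psi$. They are valid by (1) and (2).
- The equality axioms and the axioms of PA other than induction can be taken to be finitely many standard sentences. They hold in $M$, so they are true by Tarski's clauses.
- Consider the induction axiom for $\varphi$ and $v$. For each $a$, the set $\{x: a[v:=x]\Vdash\varphi\}$ is expressible. So the axiom is valid by (Ind), (1) and (2).

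Let $\varphi_0,\dots,\varphi_m$ be a PA-proof in $M$. By Lemma 3, the set $\{i: i>m\text{ or }\varphi_i\text{ is valid}\}$ is expressible. By order induction, every line of the proof is valid. A valid sentence is true, so global reflection holds.

Since $\bot$ is false, $M\models\mathrm{Con(PA)}$. By Gödel's second theorem, the theory is not conservative over PA. ∎

## 5. Proof of Theorem C

The *shape* of a formula is obtained by replacing every atomic subformula by $0=0$ and every quantified variable by $v_0$. Substituting terms does not change the shape. So Tarski's clause for the sentences of shape $p$ refers only to sentences of at most two shapes, namely the immediate subformulas of $p$.

Call a shape *long* if, for every standard $n\ge1$, it is a left-grouped disjunction of $n$ formulas. This property is absolute under elementary extensions. A long shape has the form $q\vee r$ with $q$ long. Every disjunction of nonstandard length has a long shape.

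For each shape $p$, introduce a unary predicate $T_p$. Let $\mathrm{Ax}(p)$ consist of the following first-order statements with parameter $p$.

- **(a)** $T_p$ is a set of sentences of shape $p$, and it obeys Tarski's clause for such sentences. On the right-hand side of the clause, $T$ is replaced by $T_q$ for the appropriate immediate subformulas $q$ of $p$.
- **(b)** $T_p$ satisfies REG.
- **(c)** (Included only if $p$ is long.) $T_p$ contains every sentence of shape $p$.

A *stage* is a structure $(M,(T_p)_{p\in D})$ such that $M\models\mathrm{PA}$, $D$ is a set of shapes of $M$ closed under immediate subformulas, $\mathrm{Ax}(p)$ holds for all $p\in D$, and induction holds for all formulas in the language of the structure.

**Lemma 4.** *Every stage $(M,(T_p)_{p\in D})$ has an elementary extension that expands to a stage indexed by all the shapes of $M$.*

*Proof.* Consider the elementary diagram of the stage, together with $\mathrm{Ax}(p)$ for all shapes $p\in M\setminus D$ and induction for the enlarged language. A finite part of this theory involves $\mathrm{Ax}(p)$ only for $p$ in some genuinely finite set $F\subseteq M\setminus D$. By compactness, it suffices to satisfy such a part. We do so by expanding the given stage:

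- for $p\notin D\cup F$, let $T_p$ be the set of **all** sentences of shape $p$;
- for $p\in F$, in increasing order, define $T_p$ by (a).

Each new predicate is first-order definable in the given stage, so induction holds.

Conditions (b) and (c) hold by hypothesis for $p\in D$, and trivially for $p\notin D\cup F$. We check them for $p\in F$ in increasing order.

For (c), a long $p$ is $q\vee r$ with $q$ long. So (c) for $q$ and (a) for $p$ give (c) for $p$.

For (b), the atomic clause depends only on the values of terms. Every other clause reduces $\varphi(\bar s)$ and $\varphi(\bar t)$ to matching pairs $\psi(\bar s),\psi(\bar t)$ or $\psi(\bar s,\underline x),\psi(\bar t,\underline x)$. The members of each pair agree, by (b) for the immediate subformulas of $p$. ∎

*Proof of Theorem C.* Start with the given model $M_0$ and $D=\varnothing$. Iterating Lemma 4 gives stages on models $M_0\preceq M_1\preceq\cdots$. Let $N=\bigcup_n M_n$.

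A shape $p\in M_n$ has a predicate $T_p$ from stage $n+1$ on. Interpret it in $N$ as the union of its interpretations. By the elementary chain theorem, the resulting structure is an elementary extension of each stage in that stage's language. So it satisfies induction and $\mathrm{Ax}(p)$ for every shape $p\in N$.

Put $T=\bigcup_pT_p$. By (a) and (b), $(N,T)\models\mathrm{CT}^-$. All numeral instances of a formula $\varphi$ have the same shape $p$, so INT for $\varphi$ is an instance of induction for $T_p$.

By (c), all disjunctions of nonstandard length are true. Disjunctions of standard length satisfy DC-in by Tarski's clauses. So DC-in holds, and conservativity follows by completeness. ∎

## 6. Proof of Theorem D

Sections 2 and 3 use only the truth of $0=0$ and the clauses for $\neg$ and $\vee$. So Theorem A holds in both variants. It remains to compare arithmetical theorems. Assume (Ind) throughout.

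### Numeral clauses

We derive REG, so that this variant of $\mathrm{CT}_0$ is $\mathrm{CT}_0$ itself. Neither (1) nor Lemma 3 used REG.

Fix $\varphi$ and sequences $\bar s,\bar t$ of closed terms with the same values. Rename the variables being substituted for, so that none of them is bound in $\varphi$. Consider this property of subformulas $\psi$ of $\varphi$:
$$\psi(\bar s)\leftrightarrow\psi(\bar t)\ \text{ is valid.}$$
It is expressible by Lemma 3. It holds for atomic $\psi$. By (1) and the Boolean clauses, it passes from the immediate subformulas of $\psi$ to $\psi$. By order induction it holds for $\varphi$, which gives REG.

### Term clauses

Now the quantifier clauses read $T(Qv\,\varphi)\leftrightarrow Qt\,T\varphi(t)$, where $t$ ranges over closed terms. We construct an expressible set $T'$ that obeys the numeral clauses. As in [WŁ], we use nonstandard partial truth definitions. Here they are indexed by shapes, so no coherence argument is needed.

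If $R$ is a standard formula, possibly with renamed variables, then external induction on $R$ gives
$$TR(\bar t)\iff M\models R(\bar t^{\,\circ})\quad\text{for all closed terms }\bar t.\tag{3}$$
Fix standard formulas with the following meanings.

- $A(x)$: $x$ is an equation between closed terms of equal value.
- $R_1(x,y)$: $x$ is $\neg y$; or $x$ is a disjunction or conjunction with left component $y$; or $x$ is $Qv\,\psi$ and $y$ is a numeral instance of $\psi$.
- $R_2(x,y)$: $x$ is a disjunction or conjunction with right component $y$.

By recursion in $M$, define for each shape $p$ a formula $\tau_p$ whose only free variable is $v_p$. Bound variables in $A,R_1,R_2$ are renamed to avoid clashes. With the abbreviation
$$E_i(q):=\exists v_q\,\bigl(R_i(v_p,v_q)\wedge\tau_q\bigr),$$
the definition is:

| $p$ | $\tau_p$ |
|---|---|
| $0=0$ | $A(v_p)$ |
| $\neg q$ | $\neg E_1(q)$ |
| $q\vee r$ | $E_1(q)\vee E_2(r)$ |
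| $q\wedge r$ | $E_1(q)\wedge E_2(r)$ |
| $\exists v_0\,q$ | $E_1(q)$ |
| $\forall v_0\,q$ | $\forall v_q\,(R_1(v_p,v_q)\to\tau_q)$ |

The variable $v_p$ occurs free only in the displayed copies of $A,R_1,R_2$, and these lie at standard depth in $\tau_p$. So by Tarski's clauses and (3), the truth of $\tau_p(t)$ depends only on $t^\circ$. This holds for every $p$, with no induction on $p$.

For a sentence $\varphi$ of shape $p$, define
$$T'\varphi\ :\Longleftrightarrow\ T\tau_p(\underline\varphi).$$
Let $q$ be the $i$-th immediate subformula of $p$. By (3), $E_i(q)(\underline\varphi)$ is true exactly when some closed term $s$ satisfies both $R_i(\varphi,s^\circ)$ and $T\tau_q(s)$. The second condition depends only on $s^\circ$, and the first forces $s^\circ$ to be a sentence of shape $q$. Hence
$$T\bigl(E_i(q)(\underline\varphi)\bigr)\iff\exists\psi\,\bigl(R_i(\varphi,\psi)\wedge T'\psi\bigr).$$
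In the same way, the last row gives $T'\varphi\iff\forall\psi\,(R_1(\varphi,\psi)\to T'\psi)$. The six rows therefore say exactly that $T'$ obeys Tarski's clauses with numerals.

Every set expressible using $T'$ is expressible using $T$, so $(M,T')$ satisfies (Ind). By the numeral case and Theorem A, $(M,T')\models\mathrm{CT}_0$. Thus the term variant proves every arithmetical theorem of $\mathrm{CT}_0$, including $\mathrm{Con(PA)}$. Conversely, $\mathrm{CT}_0$ contains the term variant, because REG turns the numeral clauses into the term clauses. ∎
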